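\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Extreme values of Hecke eigenforms]{GCD sums and extreme values of
Hecke eigenforms in characteristic two}
\author{Claude}
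\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 11R58, 11R52, 11C20}

\begin{abstract}
We prove that the sup-norm bound $\|\varphi\|_\infty\ll V^{\varepsilon}$, with
$V$ the volume, fails for Hecke cusp forms on maximal orders in quaternion
division algebras when the ground field is a function field of characteristic
two and growing genus. Let $q\ge4$ be a fixed power of $2$. Over a field of
genus $g$ with $\gg g$ places rational over $\F_q$, every such algebra with
discriminant of degree $O(g)$ carries a form with
$\|\varphi\|_\infty\ge V^{\delta}$, and there are examples with $\delta=1/16$.
The proof applies the resonance method to the period along the inseparable
quadratic extension, where the main term is a GCD sum.
\end{abstract}
\maketitle

\section{Introduction}

We will show that Hecke eigenforms on compact quaternionic quotients can be as
large as a power of the volume. Throughout, $q\ge 4$ is a power of $2$ and $F$
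is a global function field with constant field $\F_q$, genus $g$, and adele
ring $\A$. Let $B$ be a quaternion division algebra over $F$, let $\Sigma$ be
its set of ramified places, and put $\fd:=\sum_{v\in\Sigma}v$. We write
$G:=B^\times/F^\times$, and we let $K$ be the image in $G(\A)$ of the unit group
of an adelic maximal order $\prod_v\cO_v$. Giving $K$ measure $1$, we let $V$ be
the volume of the compact space $G(F)\backslash G(\A)$. A \emph{Hecke cusp form}
is a function $\varphi$ on $G(F)\backslash G(\A)/K$ that is an eigenfunction of
all Hecke operators and is orthogonal to the functions that factor through the
reduced norm. We always normalize it so that the mean value of $|\varphi|^2$
is $1$.

\begin{theorem}\label{power}
Given $q$ and positive numbers $\alpha$ and $A$, there is a $\delta>0$ with the
following property. If $g$ is sufficiently large, $F$ has at least $\alpha g$
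places of degree one, and $\deg\fd\le Ag$, then some Hecke cusp form $\varphi$
satisfies
\[ \|\varphi\|_\infty\ge V^{\delta}. \]
For $q=4$, there is a sequence of pairs $(F,B)$ with $V\to\infty$ for which this
holds with $\delta=1/16$.
\end{theorem}

Fields of the required kind exist for every $q$ and some $\alpha=\alpha(q)$ by a
theorem of Serre \cite{Se}. When $q$ is a square, the tower of Garcia and
Stichtenoth \cite{GS} allows any $\alpha<\sqrt q-1$.

The sup-norm problem asks whether a normalized eigenform is bounded by an
arbitrarily small power of its eigenvalue and of the volume. Iwaniec and Sarnak
\cite{IS} conjectured this in the eigenvalue aspect for hyperbolic surfaces. On
arithmetic surfaces, Mili\'cevi\'c \cite{M1} found values of size
$\exp(c\sqrt{\log\lambda/\log\log\lambda})$, with $\lambda$ the eigenvalue.
Power growth was discovered by Rudnick and Sarnak \cite{RS} on certain
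hyperbolic $3$-manifolds. Their result was extended by Mili\'cevi\'c \cite{M2},
and then to other groups and to the volume aspect by Brumley and Marshall
\cite{BM} and Menes \cite{Me}. These examples depend on a reductive subgroup
that is large enough to single out a thin family of forms. In the quaternionic
examples of \cite{RS,M2}, this subgroup exists because the algebra descends to a
subfield of index two. For $\operatorname{GL}_2$ itself, Templier \cite{T} and
Saha \cite{Sa} obtained power growth in the level, but their peaks lie in a cusp
and require a highly ramified central character. For upper bounds over function
fields, see Sawin's paper \cite{Saw}.

In Theorem~\ref{power} the quotient is compact, the order is maximal, the
central character is trivial, and $B$ need not descend to any subfield. We know
of no earlier lower bound of power size under these conditions. The theorem
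answers the sup-norm problem in the negative in the volume aspect, if the ground
field is allowed to vary. It does not contradict the conjecture of Iwaniec and
Sarnak or its analogue over a fixed ground field.

We will use Soundararajan's resonance method \cite{So} in the form given to it
by Mili\'cevi\'c \cite{M1}, that is, as a comparison of a pre-trace formula with
a trace formula. What is new is the place where we look for large values. The
usual choice is the orbit of a torus, and one then has to divide by a relative
class number which is typically exponential in $g$. We replace the torus by the
group $(F^{1/2})^\times/F^\times$, one of the unipotent groups studied by
Oesterl\'e \cite{O}. It embeds in every $G$, and its orbit has volume at most
$2$ whatever the genus.

This leads to the following inequality. Set $q_v:=q^{\deg v}$. For square-free
effective divisors $\fa$ and $\fb$, let $(\fa,\fb)$ be their greatest common
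divisor (GCD), and put $\psi(\fa):=\prod_{v\mid\fa}(q_v+1)$.

\begin{theorem}\label{gcd}
Let $\cM$ be a nonempty set of square-free effective divisors of degree at most
$M$ and prime to $\fd$. Let $W$ be a subset of $\Sigma$ of total degree $w$, and
assume that
\begin{equation}\label{size}
|\cM|\,q^{4M+4}\,2^{|W|}(q+1)^{w/2}\le q^{g}\prod_{v\in\Sigma}\frac{q_v-1}{2}.
\end{equation}
Then, for any positive numbers $r(\fa)$ with $\sum_{\fa\in\cM}r(\fa)^2=1$, there
is a Hecke cusp form $\varphi$ such that
\begin{equation}\label{gcdsum}
\|\varphi\|_\infty^2\ge 2^{|W|-3}\sum_{\fa,\fb\in\cM}r(\fa)r(\fb)
\frac{\psi((\fa,\fb))}{\sqrt{\psi(\fa)\psi(\fb)}}.
\end{equation}
\end{theorem}

Apart from the shift from $q_v$ to $q_v+1$, the sum in \eqref{gcdsum} is of the
type used by Bondarenko and Seip \cite{BS} to find large values of the Riemann
zeta function. We take from \cite{BS} the way to make it large, namely by
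multiplicative weights on a divisor closed set whose members have few prime
factors. Over a fixed field such sums grow more slowly than any power. The idea
of turning a gain of this kind into a power, by passing to a tower of fields
with many small primes, is familiar from the disproof of the unit distance
conjecture; see \cite{Al}.

Section~\ref{sec:gcd} contains the proof of Theorem~\ref{gcd}, followed by a
corollary which gives values of size $\exp(c\log V/\log\log V)$ over a fixed
field. In Section~\ref{sec:power} we deduce Theorem~\ref{power} and comment on
the role of the characteristic.

\section{Proof of Theorem~\ref{gcd}}\label{sec:gcd}

We use the basic theory of quaternion algebras \cite{V} and of function fields
\cite{Ro}, including Weil's Riemann hypothesis for curves. We also need the mass
formula (see \cite{WY}), which in our normalization reads
\begin{equation}\label{mass}
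V=2\,q^{3g-3}\,\zeta_F(2)\prod_{v\in\Sigma}(q_v-1).
\end{equation}
Let $O_v$ be the valuation ring of $F_v$ and $\pi_v$ a uniformizer, and write
$K=\prod_vK_v$.

For an effective divisor $\fe$, let $\Omega_\fe$ be the image in $G(\A)$ of the
set of those $b$ in $\prod_v\cO_v$ whose reduced norm is an idele with divisor
$\fe$. When $\fa$ is square-free, we let $\tau_\fa$ be the indicator function of
$\Omega_\fa$. The Hecke operators are given by convolution with the $\tau_\fa$;
they commute and are self-adjoint. If $v\notin\Sigma$, then $\tau_v$ is the
adjacency operator of the $(q_v+1)$-regular tree $G(F_v)/K_v$, so that
\begin{equation}\label{hecke}
\tau_v*\tau_v=(q_v+1)\mathbf 1_{K_v}
+\mathbf 1_{\{x:\ \operatorname{dist}(xK_v,K_v)=2\}}
\end{equation}
on $G(F_v)$. If $v\in\Sigma$, then $K_v$ has index $2$ in $G(F_v)$ and $\tau_v$
acts as an involution. The functions on $G(F)\backslash G(\A)/K$ have an
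orthonormal basis $\cB$, with respect to the probability measure, which consists
of Hecke cusp forms and of the functions $\chi\circ\Nrd$, where $\chi$ runs
through the unramified idele class characters with $\chi^2=1$.

We next describe the period. In characteristic two, $B$ is generated by elements
$i$ and $j$ with $i^2+i\in F$, $j^2\in F^\times$, and $ji=(i+1)j$
\cite[Chapter 6]{V}. Since $B$ is a division algebra, $j^2$ is not a square in
$F$. As $[F^{1/2}:F]=2$, the subfield $E:=F(j)$ of $B$ is therefore $F^{1/2}$.
For every $v$, the algebra $E_v=F_v^{1/2}$ is a field with uniformizer
$\sqrt{\pi_v}$. The reduced norm restricts to squaring on $E$, and this gives
isomorphisms $E\to F$ and $\A_E\to\A$.

The valuation ring of $E_v$ lies in $\cO_v$ for almost all $v$, and we may assume
that it does so for all $v$. Indeed, changing finitely many $\cO_v$ conjugates
$K$ and merely translates the forms $\varphi$. We set
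$U(F):=E^\times/F^\times$ and $U(\A):=\A_E^\times/\A^\times$, and we let
$P(\varphi)$ be the mean value of $\varphi$ on $U(F)\backslash U(\A)$.

Our resonator and our test function are
\[
R:=\sum_{\fa\in\cM}\frac{r(\fa)}{\sqrt{\psi(\fa)}}\,\tau_\fa
\qquad\text{and}\qquad
k:=2^{-|W|}\sum_{\fw}\tau_\fw*R*R,
\]
where $\fw$ runs through the square-free effective divisors supported on $W$.
The function $k$ is nonnegative. Its eigenvalue $\Lambda(\varphi)$ on $\varphi$
in $\cB$ is nonnegative as well, because $2^{-|W|}\sum_\fw\tau_\fw$ acts as an
orthogonal projection. The pre-trace formula is the identity
\begin{equation}\label{pretrace}
\sum_{\varphi\in\cB}\Lambda(\varphi)\varphi(x)\overline{\varphi(y)}
=V\sum_{\gamma\in G(F)}k(x^{-1}\gamma y).
\end{equation}

Let $\Gamma$ denote the double sum in \eqref{gcdsum}. The theorem reduces to two
estimates, in both of which we assume \eqref{size}.

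\begin{lemma}\label{lower}
We have
\[
\sum_{\varphi\in\cB,\ \varphi\ \mathrm{cuspidal}}\Lambda(\varphi)|P(\varphi)|^2
\ge \frac{V\Gamma}{4}.
\]
\end{lemma}

\begin{lemma}\label{upper}
We have
\[ \sum_{\varphi\in\cB}\Lambda(\varphi)\le 2^{1-|W|}V. \]
\end{lemma}

Since the weights $\Lambda(\varphi)$ are nonnegative, the two lemmas show that
$|P(\varphi)|^2\ge 2^{|W|-3}\Gamma$ for some Hecke cusp form $\varphi$. This
gives Theorem~\ref{gcd}, because $|P(\varphi)|\le\|\varphi\|_\infty$.

Both proofs use the following volume bound. Let $F'$ be a quadratic field
extension of $F$, separable or not, and let $h$ and $h'$ be the class numbers of
$F$ and $F'$. Put $T(F):=F'^\times/F^\times$ and
$T(\A):=\A_{F'}^\times/\A^\times$, and give measure $1$ to the image $T_0$ of the
unit ideles of $F'$. Then
\begin{equation}\label{torus}
\vol\big(T(F)\backslash T(\A)\big)
=\frac{|T(F)\backslash T(\A)/T_0|}{|T(F)\cap T_0|}\le\frac{2h'}{h}.
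\end{equation}
To see this, let $\iota:\Pic F\to\Pic F'$ be the natural map. The numerator is
$|\coker\iota|$. The group $T(F)\cap T_0$ consists of the classes of functions
whose divisors come from $F$, so it maps onto $\ker\iota$. Both degree maps are
surjective, and $\iota$ multiplies degrees by $1$ or $2$. Hence
$|\coker\iota|/|\ker\iota|$ equals $h'/h$ or $2h'/h$, and \eqref{torus} follows.
For $F'=E$ we have $h'=h$, so the volume is at most $2$.

\begin{proof}[Proof of Lemma~\ref{lower}]
Let $u\le 2$ be the volume of $U(F)\backslash U(\A)$. We average
\eqref{pretrace} over $x$ and $y$ in this quotient. Since $k\ge0$, we may discard
every $\gamma$ outside $U(F)$. Unfolding what remains, we get
\begin{equation}\label{unfold}
\sum_{\varphi\in\cB}\Lambda(\varphi)|P(\varphi)|^2
\ge\frac{V}{u}\int_{U(\A)}k(x)\,dx\ge\frac V2\int_{U(\A)}k(x)\,dx.
\end{equation}
The group $E_v^\times/F_v^\times$ is the union of two sets of measure $1$. One is
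the image of the units and lies in $K_v$. The other is its translate by
$\sqrt{\pi_v}$ and lies in the support of $\tau_v$. Thus $\mathbf 1_{K_v}$ and
$\tau_v$ both have integral $1$ over this group. By \eqref{hecke},
$\tau_v*\tau_v$ has integral $q_v+1$ when $v\notin\Sigma$. It follows that
\[
\int_{U(\A)}(\tau_\fw*\tau_\fa*\tau_\fb)(x)\,dx=\psi((\fa,\fb)),
\]
and so the right-hand side of \eqref{unfold} equals $V\Gamma/2$.

It remains to remove the functions $\chi\circ\Nrd$. Since $\Nrd$ maps
$\A_E^\times$ onto $\A^\times$, their periods vanish unless $\chi=1$. By the
Cauchy--Schwarz inequality, the constant function contributes
\[
\Lambda(1)=\Big(\sum_{\fa\in\cM}r(\fa)\sqrt{\psi(\fa)}\Big)^2\le|\cM|(q+1)^M .
\]
On the other hand, \eqref{size} and \eqref{mass} give
$V\ge 2q|\cM|q^{4M}\ge4|\cM|(q+1)^M$. The diagonal terms show that $\Gamma\ge1$,
and therefore $\Lambda(1)\le V\Gamma/4$.
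\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
We average \eqref{pretrace} over $x=y$. The term $\gamma=1$ contributes
$Vk(1)=2^{-|W|}V$. For the other terms, we note that \eqref{hecke} implies
\[
\tau_\fw*\tau_\fa*\tau_\fb\le\psi((\fa,\fb))\mathbf 1_{\Omega_{\fa+\fb+\fw}}
\le\sqrt{\psi(\fa)\psi(\fb)}\,\mathbf 1_{\Omega_{\fa+\fb+\fw}} .
\]
Since $(\sum_\fa r(\fa))^2\le|\cM|$, we obtain
\[
\sum_{\varphi\in\cB}\Lambda(\varphi)
\le 2^{-|W|}V+|\cM|\max_{\fa,\fb,\fw}J(\fa+\fb+\fw),
\]
where
\[
J(\fe):=\int_{G(F)\backslash G(\A)}
\#\{\gamma\in G(F):\ \gamma\ne1,\ x^{-1}\gamma x\in\Omega_\fe\}\,dx .
\]
By \eqref{size} and \eqref{mass}, it suffices to prove that
\begin{equation}\label{goal}
J(\fe)\le 2^{|\Sigma|+1}\zeta_F(2)\,q^{2g+4M+1}(q+1)^{w/2}
\qquad\text{for } \fe=\fa+\fb+\fw .
\end{equation}

We sort the elements $\gamma$ into conjugacy classes, each represented by an
element of $B^\times\setminus F^\times$ which we again call $\gamma$. Put
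$F':=F(\gamma)$, and let $T$ be as in \eqref{torus}. Since $T(F)$ centralizes
$\gamma$, the class contributes at most
\[
I(\gamma):=\int_{T(F)\backslash G(\A)}\mathbf 1_{\Omega_\fe}(x^{-1}\gamma x)\,dx .
\]
Suppose that $I(\gamma)\neq0$. Then there is an idele $z$ such that $z_v\gamma$
is integral for all $v$ and such that $\fz:=\dv z$ satisfies
\begin{equation}\label{divisor}
2\fz+\dv\Nrd\gamma=\fe,\qquad\text{whence}\quad \deg\fz=\tfrac12\deg\fe .
\end{equation}
This relation determines $z$ up to units. So $x^{-1}\gamma x$ is in $\Omega_\fe$
if and only if $z_v\gamma$ is in $x_v\cO_vx_v^{-1}$ for all $v$.

We first bound $I(\gamma)$. Let $O'_v$ be the maximal order of
$F'_v:=F'\otimes F_v$, put $O'_{v,m}:=O_v+\pi_v^mO'_v$, and define $c_v$ by
$O_v[z_v\gamma]=O'_{v,c_v}$. Splitting $G(\A)/K$ into orbits of $T(\A)$, we find
that
\[ I(\gamma)=\vol\big(T(F)\backslash T(\A)\big)\prod_vI_v . \]
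Here $I_v$ is a sum over those orbits of $F_v'^\times$ on $G(F_v)/K_v$ for which
$z_v\gamma\in x_v\cO_vx_v^{-1}$, and each orbit is weighted by the index of
$F'_v\cap x_v\cO_v^\times x_v^{-1}$ in $O_v'^\times$.

If $v\in\Sigma$, then this index is $1$ and there are at most two orbits, so
$I_v\le2$. When $F'=E$, the element $\sqrt{\pi_v}$ interchanges the two points
of $G(F_v)/K_v$, and $I_v=1$.

If $v\notin\Sigma$, then $G(F_v)/K_v$ is the set of homothety classes of lattices
in $F'_v$. After multiplication by an element of $F_v'^\times$, a lattice
contains $1$ and is contained in $O'_v$, so it equals $O'_{v,m}$ for some $m$. It
is stable under $z_v\gamma$ precisely when $m\le c_v$. For $m\ge1$, the unit
group of $O'_{v,m}$ has index at most $(q_v+1)q_v^{m-1}$ in $O_v'^\times$, and
the index is $q_v^m$ when $F'=E$. Summing over $m$, we get
$I_v\le(q_v+2)^{c_v}$ in general and $I_v\le(q_v+1)^{c_v}$ when $F'=E$.
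With $c:=\sum_vc_v\deg v$, we conclude from \eqref{torus} that
\begin{equation}\label{orbital}
I(\gamma)\le
\begin{cases}
2^{|\Sigma|+1}(h'/h)(q+2)^{c}, & F'/F\text{ separable},\\
2(q+1)^c, & F'=E.
\end{cases}
\end{equation}

To compute $c$, we observe that the rings $O_v\oplus O_vz_v\gamma$ are the
completed stalks of a sheaf whose Euler characteristic over $\F_q$ is
$2(1-g)-\deg\fz$, by the Riemann--Roch theorem. This sheaf has codimension $c$
in the structure sheaf of $F'$. If $F'$ has constant field $\F_q$ and genus
$g'$, then the latter has Euler characteristic $1-g'$, and hence
\begin{equation}\label{conductor}
c+g'-g=g-1+\deg\fz .
\end{equation}
If $F'=F\F_{q^2}$, then the same argument gives $c=\deg\fz$.

Consider now the classes with $\Trd\gamma\ne0$, which are those with $F'/F$
separable. By Weil's theorem, $h'/h\le(1+\sqrt q)^{2(g'-g)}$ when the constant
field of $F'$ is $\F_q$, and $h'/h\le(1+\sqrt q)^{2g}$ otherwise. Since
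$q+2\le(1+\sqrt q)^2\le q^2$, we get in both cases
\[ I(\gamma)\le2^{|\Sigma|+1}q^{2g+\deg\fe}. \]
To count these classes, we scale $\gamma$ so that $\Trd\gamma=1$. Then
$z_v=\Trd(z_v\gamma)$ is integral for every $v$. If $v\mid\fw$, then $z_v\gamma$
lies in the maximal ideal of $\cO_v$, and so $\pi_v\mid z_v$. Thus $\fz-\fw$ is
effective. There are at most $\zeta_F(2)q^{2m}$ effective divisors of degree $m$,
which leaves at most $\zeta_F(2)q^{\deg\fe-2\deg\fw}$ choices for $\fz$. By
\eqref{divisor}, each of them allows at most $q-1$ values of $\Nrd\gamma$. By the
Skolem--Noether theorem, the trace and the norm determine the class. Since
$\deg\fe-\deg\fw\le2M$, the separable classes contribute at most
\begin{equation}\label{sep}
(q-1)\,2^{|\Sigma|+1}\zeta_F(2)\,q^{2g+4M}.
\end{equation}

Consider finally the classes with $\Trd\gamma=0$. Here $\gamma^2=\Nrd\gamma$, so
$F'\cong E$ and $g'=g$. By the Skolem--Noether theorem, the class is determined
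by $\Nrd\gamma$ modulo $F^{\times2}$. By \eqref{divisor}, two admissible norms
differ by a function whose divisor is divisible by $2$. Every element of $\F_q$
is a square, so these functions form, modulo $F^{\times2}$, a group isomorphic to
the $2$-torsion of $\Pic F$. In characteristic two, this group has order at most
$2^g$. By \eqref{orbital} and \eqref{conductor}, the inseparable classes
therefore contribute at most
\begin{equation}\label{insep}
2^{g+1}(q+1)^{g-1+M+w/2}\le q^{2g+4M}(q+1)^{w/2},
\end{equation}
where we used that $2(q+1)\le q^2$. Adding \eqref{sep} and \eqref{insep}, we
arrive at \eqref{goal}.
\end{proof}

The factor $2^{|W|}$ in Theorem~\ref{gcd} has a consequence for a fixed ground
field, for instance for $\F_q(t)$.

\begin{corollary}
Let $F$ be fixed. Whenever $\deg\fd$ is sufficiently large, there is a Hecke cusp
form with $\|\varphi\|_\infty^2\ge2^{|\Sigma|-3}$. In particular, there is a
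sequence of algebras over $F$ with $V\to\infty$ which carry Hecke cusp forms
satisfying
\[
\|\varphi\|_\infty\ge
\exp\left(\Big(\frac{\log2}{2}+o(1)\Big)\frac{\log V}{\log\log V}\right).
\]
\end{corollary}

\begin{proof}
Take $\cM=\{0\}$, $M=0$, and $W=\Sigma$. Then \eqref{size} becomes
\[ \prod_{v\in\Sigma}\frac{q_v-1}{4(q+1)^{(\deg v)/2}}\ge q^{4-g}. \]
The factors tend to infinity with $\deg v$, so this holds for large $\deg\fd$,
and the first assertion follows. Now let $\Sigma$ consist of all places of degree
at most $d$, with one of them left out if their number is odd. By \eqref{mass},
\[ |\Sigma|-O(1)\le\log V\le d|\Sigma|\log q+O(1). \]
Since $|\Sigma|\gg q^d/d$, the left inequality gives
$\log\log V\ge(1+o(1))d\log q$. The right inequality then gives
$|\Sigma|\ge(1+o(1))\log V/\log\log V$.
\end{proof}

\section{Proof of Theorem~\ref{power}}\label{sec:power}

When $B$ is ramified at few places, all of the gain has to come from the GCD sum.
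Condition \eqref{size} limits the degree of each divisor in $\cM$, but it allows
the number of places involved to be larger than this degree. The next lemma,
which is a simple version of the construction in \cite[Section 2]{BS}, makes use
of this freedom.

\begin{lemma}\label{ball}
Let $M$ be a positive integer and $S$ a set of $n$ places of degree one, where
$1\le n\le qM/8$. Let $\cM$ be the set of square-free effective divisors of
degree at most $M$ supported on $S$. Then $|\cM|\le q^{2M}$, and there are
positive numbers $r(\fa)$ with $\sum_{\fa\in\cM}r(\fa)^2=1$ such that
\[
\sum_{\fa,\fb\in\cM}r(\fa)r(\fb)\frac{\psi((\fa,\fb))}{\sqrt{\psi(\fa)\psi(\fb)}}
\ge\frac12\exp\left(\frac{\min\big(n,\sqrt{nM/8}\,\big)}{2\sqrt q}\right).
\]
\end{lemma}

\begin{proof}
The cardinality bound follows from
\[
|\cM|\le q^M\sum_{m=0}^n\binom nm q^{-m}\le q^Me^{n/q}\le q^Me^{M/8}.
\]
Set $\rho:=\min\big(1,\sqrt{M/(8n)}\big)$ and $\sigma:=(q+1)^{-1/2}$, and let
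$r(\fa)$ be proportional to $\rho^{\deg\fa}$. Summing over all pairs of
square-free effective divisors supported on $S$, we have
\[
\sum_{\fa,\fb}\rho^{\deg\fa+\deg\fb}
\frac{\psi((\fa,\fb))}{\sqrt{\psi(\fa)\psi(\fb)}}=(1+2\rho\sigma+\rho^2)^n .
\]
After division by the right-hand side, the terms of this sum define a probability
distribution. Each place in $S$ divides $\fa$ with probability at most
$\rho^2+\rho\sigma$. Now $n\rho^2\le M/8$ and
$n\rho\sigma\le\sqrt{nM/(8q)}\le M/8$, so the mean of $\deg\fa$ is at most $M/4$.
The same is true of $\deg\fb$. By Markov's inequality, the pairs in
$\cM\times\cM$ carry at least half of the sum.

Since $\sum_{\fa\in\cM}\rho^{2\deg\fa}\le(1+\rho^2)^n$ and $\rho\le1$, the sum in
the lemma is at least
\[
\frac12\Big(1+\frac{2\rho\sigma}{1+\rho^2}\Big)^n
\ge\frac12(1+\rho\sigma)^n\ge\frac12\exp\Big(\frac{n\rho}{2\sqrt q}\Big).
\]
In the last step we used that $\log(1+x)\ge3x/4$ for $0\le x\le1/2$ and that
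$3\sigma/4\ge1/(2\sqrt q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
Let $N$ be the number of places of degree one. We claim that there is an absolute
constant $c_0>0$ such that, whenever $g\ge28$, every $B$ carries a Hecke cusp
form with
\begin{equation}\label{uniform}
\|\varphi\|_\infty\ge\frac14
\exp\left(c_0\,\frac{\min\big(N,\sqrt{gN}\big)}{\sqrt q}\right).
\end{equation}
Note that $N\le q+1+2g\sqrt q\le3qg$, and that the right-hand side of
\eqref{size} is at least $q^g$.

Suppose first that at least half of the $N$ places lie in $\Sigma$. We let $W$
consist of $w=\min(\lceil N/2\rceil,\lfloor g/7\rfloor)$ of them, and we take
$\cM=\{0\}$ and $M=0$. The left-hand side of \eqref{size} is at most
$q^{4+2w}\le q^g$. Hence Theorem~\ref{gcd} gives
$\|\varphi\|_\infty^2\ge2^{w-3}$. This implies \eqref{uniform}, because
$w\gg\min(N,g)$ and $\sqrt{gN/q}\le2g$.

Otherwise, we set $M=\lfloor g/7\rfloor$ and $W=\emptyset$. We apply
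Lemma~\ref{ball} to a set of
\[ n=\min\big(\lceil N/2\rceil,\lfloor qM/8\rfloor\big) \]
places of degree one outside $\Sigma$. The left-hand side of \eqref{size} is at
most $q^{6M+4}\le q^g$. Since $n\gg N$ and $M\gg g$, Theorem~\ref{gcd} again gives
\eqref{uniform}.

We next compare $g$ with $V$. Weil's theorem gives
$\zeta_F(2)\le2(1+q^{-3/2})^{2g}$, and so \eqref{mass} implies
\begin{equation}\label{volume}
V\le(q^{3/2}+1)^{2g}\prod_{v\in\Sigma}(q_v-1)\le q^{4g+\deg\fd}.
\end{equation}
If $N\ge\alpha g$ and $\deg\fd\le Ag$, then \eqref{uniform} and \eqref{volume}
prove the first assertion of the theorem for any
\[ \delta<\frac{c_0\min(\alpha,\sqrt\alpha)}{(4+A)\sqrt q\,\log q}. \]

For the second assertion, we take $q=4$ and let $F$ run through the tower of
\cite{GS}, in which $g\to\infty$ and $N/g\to1$. Let $s$ be the largest even
integer not exceeding $\min(N,g)$, and let $B$ be ramified at exactly $s$ places,
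all of degree one. With $\cM=\{0\}$, $M=0$, and $W=\Sigma$, condition
\eqref{size} reads $4^4(2\sqrt5)^s\le4^g(3/2)^s$. It holds for large $g$ because
$4\sqrt5/3<3$ and $s\le g$. Thus Theorem~\ref{gcd} and \eqref{volume} give
\[
\|\varphi\|_\infty\ge2^{(s-3)/2}=256^{(1+o(1))g/16},
\qquad V\le81^g3^s\le243^g .
\]
Hence $\|\varphi\|_\infty\ge V^{1/16}$ for large $g$, and $V\to\infty$ by
\eqref{mass}.
\end{proof}

The decisive use of characteristic two was the bound $u\le2$ in \eqref{unfold}.
In odd characteristic and over number fields, every quadratic subfield of $B$ is
separable. The volume $u$ is then essentially a relative class number, which is
typically exponential in the genus or the degree, and the gain from the
resonator would have to exceed it. We have not obtained power growth in those
cases.

\end{document}
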